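\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\WF}{\mathit{WF}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\hull}{\mathit{hull}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\edge}{\mathsf{edge}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
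\newcommand{\up}[1]{\lceil #1\rceil}

\title{Static Analysis of Recursive SHACL with Counting\\ over Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A SHACL document describes a class of RDF graphs, and one document \emph{implies} another if its class is contained in the class of the other. Oudshoorn, Ortiz and \v{S}imkus showed that, for recursive \dl{ALCIO} SHACL under the well-founded semantics, implication is \exptime-complete when infinite graphs are admitted. For finite graphs they obtained decidability, with a triply exponential bound for satisfiability, and they left counting open. We settle both questions over finite graphs. Finite implication is \exptime-complete for \dl{ALCIO}, \dl{ALCIQ} and \dl{ALCOQ} SHACL, with numbers in binary, and it is undecidable for \dl{ALCIOQ} SHACL. Our proof also shows that finite satisfiability is \exptime-complete for the $\mu$-calculus with inverse roles and graded modalities, a problem that to our knowledge was not known to be decidable. The main tool is an algorithm for nonnegative solvability of linear equations indexed by tuples of ordered data.
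\end{abstract}

\section{Introduction}

SHACL is the W3C language for stating constraints on RDF graphs \cite{KK17}. A SHACL document defines \emph{shapes}, and lists \emph{targets} that say which nodes must have which shapes. Definitions may be recursive. The standard assigns no meaning to recursion, and the main proposals are the supported \cite{CRS18}, stable \cite{ACO20} and well-founded \cite{OS24} semantics.

To replace a document by a simpler one, or to check that a revision accepts all previously valid data, one has to decide \emph{implication}: does every graph that satisfies the first document satisfy the second? Oudshoorn, Ortiz and \v{S}imkus \cite{OOS26} studied this problem for shapes written in the description logic \dl{ALCIO}. They proved it undecidable under the supported and stable semantics, and \exptime-complete under the well-founded semantics.

Their \exptime\ bound has two limitations. First, it concerns implication over all graphs, including infinite ones. RDF data is finite, and the finite problem has different answers. For it, they prove decidability; their bounds for finite satisfiability are 3\exptime\ for \dl{ALCIO} and 2\exptime\ for \dl{ALCI}. Second, \dl{ALCIO} cannot count, so it lacks the cardinality constraints \texttt{sh:minCount} and \texttt{sh:maxCount}. Counting is the first direction for future work listed in \cite{OOS26}.

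We remove both limitations. Below, \dl{I} stands for inverse roles, \dl{O} for individuals in shape expressions, and \dl{Q} for counting, with numbers in binary.

\begin{theorem}\label{thm:main}
Under the well-founded semantics, finite document implication is \exptime-complete for \dl{ALCIO}, for \dl{ALCIQ} and for \dl{ALCOQ} SHACL. It is undecidable for \dl{ALCIOQ} SHACL.
\end{theorem}

The hardness holds already for \dl{ALC}, so the theorem classifies all eight combinations of the three features.

The hardest case is \dl{ALCIQ}, where a finite graph is constrained in two ways. Counting along both directions of a role forces linear relations between the numbers of nodes of different kinds. Recursion forces certain dependencies between nodes to be acyclic. Each phenomenon is understood on its own, the first through linear programming \cite{LST05} and the second through automata \cite{Boj02}. To handle them together, we certify acyclicity by attaching rational \emph{ranks} to nodes, and then count nodes and edges separately for every tuple of ranks. The resulting linear system is infinite, but it is finite up to order-preserving renaming of the ranks.

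Our main technical result, Theorem~\ref{thm:lp}, is an algorithm for such systems. It performs one ordinary linear programming test, and then sweeps over the ranks in both directions, calling itself on systems with one free rank fewer. To prove that these tests suffice, we show that an unsolvable system is refuted by a total preorder on vectors that is invariant under renaming, and that the tests detect every such preorder.

\section{Preliminaries}

\paragraph{Data Graphs.}
We fix disjoint infinite sets of concept names, role names, individuals and shape names. A \emph{role} is a role name $p$ or its inverse $p^-$, and $(p^-)^-=p$. A \emph{data graph} $\G$ is a finite set of atoms $A(c)$ and $p(c,d)$. Its \emph{nodes} are the individuals occurring in it. We call $d$ a $p$-successor of $c$, and $c$ a $p^-$-successor of $d$, if $p(c,d)\in\G$. Any node can be made to occur by labelling it with an otherwise unused concept name, and we do so tacitly.

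\paragraph{Shape Constraint Language (SHACL).}
We use the formalisation of \cite{OOS26} and add numbers to its quantifiers. \emph{Shape expressions} are given by
\[
\varphi ::= \top \mid s \mid \neg s \mid a \mid A \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \exists_n r.\varphi \mid \forall_n r.\varphi ,
\]
where $s$ is a shape name, $a$ an individual, $A$ a concept name, $r$ a role, and $n\ge0$ is written in binary. Read $\exists_n r.\varphi$ as ``more than $n$ $r$-successors satisfy $\varphi$'', and $\forall_n r.\varphi$ as ``all but at most $n$ $r$-successors satisfy $\varphi$''. We omit the subscript $0$.

A \emph{constraint} has the form $s\gets\varphi$. We write $\neg\varphi$ for $\neg s$ with a fresh constraint $s\gets\varphi$, and $\bot$ for $\neg\top$. The number restrictions $\geq (n+1)\,r.\varphi$ and $\leq n\,r.\varphi$ are then $\exists_n r.\varphi$ and $\forall_n r.\neg\varphi$.

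A \emph{target} is a pair $(a,s)$, $(A,s)$ or $(r,s)$. It \emph{selects}, respectively, the node $a$, the nodes labelled $A$, or the nodes with an $r$-successor. A \emph{document} $(\C,\T)$ consists of finite sets of constraints and targets. Each of its shape names $s$ heads exactly one constraint, written $s\gets\C(s)$. As in \cite{OOS26}, we only consider graphs that contain all individuals of the documents at hand.

The full language is \dl{ALCIOQ} SHACL. Dropping \dl{I}, \dl{O} or \dl{Q} from the name forbids, respectively, inverse roles, individuals, or subscripts $n>0$ in constraints. Targets are never restricted.

\paragraph{Well-founded Semantics.}
Fix $\G$ and $\C$. For a set $S$ of \emph{literals} $s(c)$ and $\neg s(c)$, let $\lo{\varphi}_S$ and $\up{\varphi}_S$ be the nodes where $\varphi$ is certainly, respectively possibly, true:
\begin{align*}
\lo{s}_S&=\{c\mid s(c)\in S\}, & \up{s}_S&=\{c\mid \neg s(c)\notin S\},\\
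\lo{\neg s}_S&=\{c\mid \neg s(c)\in S\}, & \up{\neg s}_S&=\{c\mid s(c)\notin S\}.
\end{align*}
Both maps interpret all other constructors classically. For instance, $\up{\exists_n r.\varphi}_S$ consists of the nodes with more than $n$ $r$-successors in $\up{\varphi}_S$. As $S$ grows, $\lo{\varphi}_S$ grows and $\up{\varphi}_S$ shrinks.

Let $T(S)=\{s(c)\mid c\in\lo{\C(s)}_S\}$. For a set $U$ of positive literals, let $\neg.U$ be the set of their negations. We call $U$ \emph{unfounded} w.r.t.\ $S$ if $c\notin\up{\C(s)}_{S\cup\neg.U}$ for all $s(c)\in U$, and write $U(S)$ for the greatest such set. The \emph{well-founded model} $\WF_{\G,\C}$ is the least fixed point of the monotone operator
\[
W(S)=T(S)\cup\neg.U(S).
\]
The graph $\G$ \emph{satisfies} $(\C,\T)$ if $s(c)\in\WF_{\G,\C}$ whenever a target with shape $s$ selects $c$. This is the construction of \cite{OS24}, and when all subscripts are $0$ it is exactly the semantics used in \cite{OOS26}.

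\section{Static Analysis of SHACL Specifications}

We consider two problems, always under the well-founded semantics.
\begin{description}
\item[Finite document satisfiability:] Does some finite graph satisfy $(\C,\T)$?
\item[Finite document implication:] Does every finite graph that satisfies $(\C,\T)$ also satisfy $(\C',\T')$?
\end{description}
No graph satisfies $(\{s\gets s\},\{(a,s)\})$. So a document is finitely satisfiable iff it does not finitely imply this one.

\begin{example}
Consider the constraints
\[
s\gets \exists p.\top\land\forall p.A\land\forall_1p^-.\bot\land t,\qquad
t\gets B\lor\exists p.t,\qquad t'\gets B\lor\exists p^-.t'.
\]
In a finite graph, the target $(A,s)$ forces the $A$-nodes to form disjoint $p$-cycles, each containing a $B$-node. It therefore finitely implies the target $(A,t')$. The implication fails on the infinite path $0,1,2,\dots$ in which all nodes carry $A$ and the odd ones carry $B$.
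\end{example}

Before \cite{OOS26}, static analysis of SHACL was studied through translations into description logics and first-order logic \cite{LSR20,PKM22}. On the side of fixed point logics, the $\mu$-calculus with any two of inverse roles, nominals and counting is \exptime-complete over unrestricted structures \cite{BLMV08}, and with all three it is undecidable \cite{BP04}.

Less is known over finite structures. Boja\'nczyk \cite{Boj02} gave an \exptime\ algorithm for two-way alternating automata, without counting or nominals. Together with our translation in Section~\ref{sec:translation}, it would suffice for \dl{ALCI}. It was extended to guarded fixed point logic in \cite{BB12}, on which the triply exponential bound of \cite{OOS26} rests. Lutz, Sattler and Tendera \cite{LST05} proved an \exptime\ bound for \dl{ALCIQ} without recursion. Finite and unrestricted reasoning coincide for the logics \dl{ZOI} and \dl{ZOQ}, which have regular paths but not general fixed points \cite{BK22}. The recent decision procedure for two-variable logic with many successor relations \cite{JMW26} also combines multiplicities with acyclicity, but for designated spanning paths. We know of no earlier procedure for the combination of inverse roles, counting and fixed points in the finite.

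We first show that the three features cannot all be allowed. That this combination is harmful is due to Bonatti and Peron \cite{BP04}. We need a statement about finite graphs and stratified constraints, and give a direct proof.

\begin{theorem}\label{thm:undec}
Finite document satisfiability and implication are undecidable for \dl{ALCIOQ} SHACL. This holds with one individual, subscripts at most $1$, and negation applied only to non-recursive shapes.
\end{theorem}

\begin{proof}
We reduce Post's correspondence problem \cite{Post46}. Given pairs $(u_1,w_1),\dots,(u_m,w_m)$ of nonempty words, it asks for $i_1,\dots,i_k$ with $k\ge1$ and $u_{i_1}\cdots u_{i_k}=w_{i_1}\cdots w_{i_k}$.

Take role names $h,v$ and concept names $B_{i,j}$ for $1\le j\le|u_iw_i|$. A node labelled $B_{i,j}$ carries the $j$th letter of $u_iw_i$. It is \emph{upper} if $j\le|u_i|$, and \emph{lower} otherwise. Let $\psi$ be a non-recursive expression stating the following about a node.
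\begin{enumerate}
\item It has exactly one label $B_{i,j}$ and at most one $h$-successor.
\item If $j<|u_iw_i|$, it has an $h$-successor labelled $B_{i,j+1}$. Otherwise, every $h$-successor has a label $B_{i',1}$.
\item If it is upper, it has no $v^-$-successor and exactly one $v$-successor, which is lower and carries the same letter.
\item If it is lower, it has no $v$-successor and exactly one $v^-$-successor, which is upper.
\end{enumerate}
The document has the single target $(o,s)$ and the constraints
\begin{align*}
s&\gets \textstyle\bigvee_iB_{i,1}\ \land\ s_{\mathit{path}}\land s_1, &
s_1&\gets\forall h.s_1\land\forall v.s_2,\\
s_{\mathit{path}}&\gets\psi\land\forall v.s_o\land\forall v^-.s_o\land\forall h.s_{\mathit{path}}, &
s_2&\gets\forall h.s_2\land\forall v^-.\forall h.s_1,\\
s_o&\gets o\lor\exists h^-.s_o .
\end{align*}
These five shapes occur only positively, so their true atoms form the least solution of the constraints. Hence $s_o$ holds exactly at the nodes $h$-reachable from $o$. The first two conjuncts of $s$ hold at $o$ iff these nodes form a finite simple path of nodes satisfying $\psi$ that starts with a label $B_{i,1}$ and contains all $v$-neighbours of its nodes. The path then spells a word $u_{i_1}w_{i_1}\cdots u_{i_k}w_{i_k}$, and $v$ is a letter-preserving bijection from its upper to its lower nodes. It remains to show that $s_1$ holds at $o$ iff $v$ preserves the order of the path.

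Consider the digraph on pairs $(c,1)$ and $(c,2)$, for $c$ on the path, with edges
\[
(c,i)\to(h(c),i),\qquad (c,1)\to(v(c),2),\qquad (v(c),2)\to(h(c),1),
\]
whenever these are defined. Then $s_1$ holds at $o$ iff no cycle is reachable from $(o,1)$. If $c<c'$ are upper and $v(c')<v(c)$, we have the reachable cycle
\[
(c',1)\to(v(c'),2)\to^*(v(c),2)\to(h(c),1)\to^*(c',1).
\]
If $v$ preserves order, assign to $(c,1)$ the number of upper nodes before $c$, and to $(c,2)$ the number of lower nodes before $c$. No edge decreases this number, and edges of the third kind increase it. Edges of the first two kinds form no cycle, so the digraph is acyclic.
\end{proof}

Our upper bound holds whenever the interaction used in this proof is absent.

\begin{definition}\label{def:tame}
A role name $p$ is \emph{counted} if $p$ or $p^-$ occurs with a subscript $n>0$. It is \emph{two-way} if both $p$ and $p^-$ occur. A pair of documents is \emph{tame} if its constraints mention no individual, or no role name is both counted and two-way in its constraints.
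\end{definition}

Pairs of \dl{ALCIQ} documents are tame by the first condition. Pairs of \dl{ALCIO} documents, and pairs of \dl{ALCOQ} documents, are tame by the second.

\section{Enriched $\mu$-calculus}

We present the $\mu$-calculus by systems of equations, which allow subformulas to be shared. A \emph{system} $\Sigma$ has a finite set $\X$ of variables. Each $X\in\X$ has a \emph{priority} $\Omega(X)\in\mathbb N$ and a \emph{body} of one of the forms
\[
\top,\quad\bot,\quad A,\quad\neg A,\quad a,\quad\neg a,\quad Y,\quad Y\land Z,\quad Y\lor Z,\quad\langle n,r\rangle Y,\quad[n,r]Y,
\]
with $Y,Z\in\X$. The \emph{modal} bodies $\langle n,r\rangle Y$ and $[n,r]Y$ are read like $\exists_nr.Y$ and $\forall_nr.Y$. A system is \emph{tame} if it mentions no individual, or no role name is both counted and two-way in it.

A \emph{position} in a graph $\G$ is a pair $(X,c)$ of a variable and a node. A set $B$ of positions \emph{supports} $(X,c)$ if the body of $X$ is true at $c$ when each variable $Y$ is interpreted as $\{d\mid(Y,d)\in B\}$. Support is preserved when $B$ grows.

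In the \emph{evaluation game}, Eve chooses a set that supports the current position, and Adam chooses the next position from that set. A player who cannot move loses. Eve wins an infinite play if the highest priority occurring infinitely often is even. We say that $X$ \emph{holds at} $c$ if Eve wins from $(X,c)$.

We use three standard facts \cite{EJ91,MS87,BLMV08}.
\begin{itemize}
\item The game is determined, and Eve has one positional strategy that wins from all her winning positions.
\item Give each $X$ a \emph{dual} $\bar X$ of priority $\Omega(X)+1$. Its body is obtained by barring the variables, negating $A,\neg A,a,\neg a$, and swapping $\top$ with $\bot$, $\land$ with $\lor$, and $\langle n,r\rangle$ with $[n,r]$. Then $\bar X$ holds exactly where $X$ does not.
\item A $\mu$-calculus sentence with inverse roles, nominals and graded modalities is equivalent to a variable of a system that has one variable per subformula and uses the same modalities.
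\end{itemize}

\paragraph{Annotations.}
Winning can be certified locally by ranks. These are the signatures of Streett and Emerson \cite{SE89}, which also underlie \cite{Boj02}. Only the order of the ranks matters, so we take them in $\Q$.

An \emph{annotation} $\alpha$ consists of a set $\lambda_\alpha$ of concept names and individuals of $\Sigma$, a set $\X_\alpha\subseteq\X$, and a \emph{rank} $\rho_\alpha(X,j)\in\Q$ for each $X\in\X$ and each odd priority $j$ of $\Sigma$. We write $(X,\alpha)\rhd(Y,\beta)$ if $Y\in\X_\beta$ and, for all odd priorities $j\geq\Omega(X)$,
\[
\rho_\alpha(X,j)\ge\rho_\beta(Y,j),\quad\text{with strict inequality if }j=\Omega(X).
\]
An assignment of annotations $\alpha_c$ to the nodes of $\G$ is \emph{valid} if, for every node $c$,
\begin{enumerate}
\item $\lambda_{\alpha_c}$ consists of the concept names and individuals of $\Sigma$ that are true at $c$, and
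\item for every $X\in\X_{\alpha_c}$, the set $\{(Y,d)\mid(X,\alpha_c)\rhd(Y,\alpha_d)\}$ supports $(X,c)$.
\end{enumerate}

\begin{lemma}\label{lem:ranks}
Let $\G$ be finite. In a valid assignment, every $X\in\X_{\alpha_c}$ holds at $c$. Moreover, there is a valid assignment in which each $\X_{\alpha_c}$ is the set of all variables that hold at $c$.
\end{lemma}

\begin{proof}
Let Eve always play the set in condition 2. Suppose that the highest priority $j$ occurring infinitely often in a play is odd. From some point on, the $j$-rank of the current position never increases, and it decreases infinitely often. This is impossible, since $\G$ carries finitely many ranks.

For the second claim, fix a positional strategy that wins from all winning positions. For a winning position $(X,c)$, consider the finite partial plays from $(X,c)$ that follow the strategy and visit only priorities at most $j$. Let $\rho_{\alpha_c}(X,j)$ be the largest number of positions of priority $j$ in such a play. This number is finite, for otherwise Adam could follow a cycle with highest priority $j$ forever. Set all ranks not defined in this way to $0$. If the strategy allows a move from $(X,c)$ to $(Y,d)$, then prefixing $(X,c)$ to plays from $(Y,d)$ shows that $(X,\alpha_c)\rhd(Y,\alpha_d)$.
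\end{proof}

A \emph{specification} $(\Sigma,X_0,\Y)$ consists of a system, a variable $X_0$ and a nonempty set $\Y$ of variables. A \emph{model} of it is a finite graph containing all individuals of $\Sigma$, in which $X_0$ holds at every node and each $Y\in\Y$ holds at some node. The specification is \emph{tame} if $\Sigma$ is.

\section{Translating SHACL into $\mu$-calculus}\label{sec:translation}

We adapt the translation of \cite{OOS26}, in the form it takes in their automaton, and extend it to counting. The system $\Sigma_\C$ has two variables $\varphi^+$ and $\varphi^-$ for each shape name or subexpression $\varphi$ of $\C$. Their bodies are as follows.
\[
\begin{array}{lll@{\qquad\quad}lll}
\toprule
\varphi&\varphi^+&\varphi^-&\varphi&\varphi^+&\varphi^-\\
\midrule
\top&\top&\bot&\psi\land\chi&\psi^+\land\chi^+&\psi^-\lor\chi^-\\
A&A&\neg A&\psi\lor\chi&\psi^+\lor\chi^+&\psi^-\land\chi^-\\
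a&a&\neg a&\exists_nr.\psi&\langle n,r\rangle\psi^+&[n,r]\psi^-\\
s&\C(s)^+&\C(s)^-&\forall_nr.\psi&[n,r]\psi^+&\langle n,r\rangle\psi^-\\
\neg s&s^-&s^+&&&\\
\bottomrule
\end{array}
\]
The variables $s^+$, for shape names $s$, have priority $1$. All others have priority $0$.

\begin{proposition}\label{prop:translation}
For every finite graph $\G$, we have $s(c)\in\WF_{\G,\C}$ iff $s^+$ holds at $c$.
\end{proposition}

\begin{proof}
Write $\WF$ for $\WF_{\G,\C}$. For a set $S$ of literals, let
\[
\Pos(S)=\{(\varphi^+,c)\mid c\in\lo{\varphi}_S\}\cup\{(\varphi^-,c)\mid c\notin\up{\varphi}_S\}.
\]
This set grows with $S$. The table gives the following property.
\begin{quote}
$(*)$ If $\varphi$ is not a shape name, then $(\varphi^\pm,c)\in\Pos(S)$ iff $\Pos(S)$ supports $(\varphi^\pm,c)$.
\end{quote}
The only odd priority is $1$, so each position has a single rank.

($\Rightarrow$) Let $S_i=W^i(\emptyset)$. Put $X$ into $\X_{\alpha_c}$ if $(X,c)\in\Pos(\WF)$, and let its rank be the least $i$ with $(X,c)\in\Pos(S_i)$. By Lemma~\ref{lem:ranks}, it suffices to check validity. For expressions other than shape names, it follows from $(*)$. If $(s^+,c)$ has rank $i+1$, then $s(c)\in T(S_i)$, so $(\C(s)^+,c)$ has rank at most $i$. If $(s^-,c)$ has rank $i+1$, then $s(c)\in U(S_i)$. Since $S_i\cup\neg.U(S_i)\subseteq S_{i+1}$, the position $(\C(s)^-,c)$ has rank at most $i+1$.

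($\Leftarrow$) Take the valid assignment from the second part of Lemma~\ref{lem:ranks}. Let $R_q$ contain $s(c)$ if $(s^+,c)$ is winning and has rank at most $q$, and $\neg s(c)$ if the same is true of $(s^-,c)$. By $(*)$ and induction on $\varphi$, every winning position $(\varphi^\pm,c)$ of rank at most $q$ lies in $\Pos(R_q)$.

We prove $R_q\subseteq\WF$ by induction over the finitely many ranks $q$. If $s(c)\in R_q$, then $(\C(s)^+,c)$ is winning with a rank $q'<q$. It therefore lies in $\Pos(R_{q'})\subseteq\Pos(\WF)$, and $s(c)\in T(\WF)\subseteq\WF$. Now let $U=\{s(c)\mid\neg s(c)\in R_q\}$, so that $R_q\subseteq\WF\cup\neg.U$. For $s(c)\in U$, the position $(\C(s)^-,c)$ is winning with rank at most $q$, so it lies in $\Pos(\WF\cup\neg.U)$. Thus $U$ is unfounded w.r.t.\ $\WF$, and $\neg.U\subseteq W(\WF)=\WF$.
\end{proof}

\paragraph{Implication of Documents.}
Targets turn into conditions on all nodes.

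\begin{proposition}\label{prop:implication}
From a tame pair of documents $(\C,\T)$, $(\C',\T')$ one can compute in polynomial time a tame specification that has a model iff $(\C,\T)$ does not finitely imply $(\C',\T')$.
\end{proposition}

\begin{proof}
Rename the shapes of the two documents apart and take the disjoint union of $\Sigma_\C$ and $\Sigma_{\C'}$. Translate a target $(a,s)$ to $\neg a\lor s^+$, and $(A,s)$ to $\neg A\lor s^+$. Translate $(r,s)$ to $[0,r]\bot\lor s^+$ if $r$ occurs in the constraints, and to $[0,r^-]s^+$ otherwise. By Proposition~\ref{prop:translation}, a target is met iff its translation holds at every node. No role name that occurs in the constraints becomes two-way through these translations.

Using non-recursive auxiliary variables, define $X_\T$ and $X_{\T'}$ as the conjunctions of the translations of $\T$ and of $\T'$. Add all duals, and call the result $\Sigma$. The models of $(\Sigma,X_\T,\{\bar X_{\T'}\})$ are exactly the finite counterexamples to the implication. If no role name is both counted and two-way in the constraints, $\Sigma$ is tame and we are done.

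Otherwise, individuals occur only in targets. Replace each such individual $a$ by a fresh concept name $N_a$, and add a variable with body $N_a$ to $\Y$. The new system mentions no individual, so it is tame, and the truth of its variables is unaffected by disjoint unions and by renaming nodes.

A counterexample becomes a model when each $a$ is labelled $N_a$. Conversely, given a model, take the disjoint union of a copy $\Hh_0$ and one more copy $\Hh_a$ for each $a$, all on fresh nodes. Some node $c$ of $\Hh_0$ violates the translation of a target in $\T'$. If that target is $(a,s)$, then $c$ is labelled $N_a$, and we rename $c$ to $a$. For every remaining individual $b$, rename an $N_b$-node of $\Hh_b$ to $b$. The result satisfies $(\C,\T)$ but not $(\C',\T')$.
\end{proof}

\section{Linear Equations over Tuples of Ordered Data}

This section is independent of SHACL. A \emph{token} is a name together with a finite tuple of rationals. A \emph{vector} is a finite formal $\Q$-linear combination of tokens. The \emph{values} of a vector are the rationals in the tuples of those tokens that have a nonzero coefficient.

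Let $P\subseteq\Q$ be finite. Its \emph{gaps} are the $|P|+1$ maximal open intervals of $\Q\setminus P$. The values of a vector that lie in a gap $I$ are its \emph{$I$-values}. Let $\Gamma_P$ be the group of order-preserving bijections of $\Q$ that fix $P$ pointwise. It acts on tokens through their tuples, and linearly on vectors. We often use that every finite order-preserving partial map that is the identity on $P$ extends to an element of $\Gamma_P$.

\begin{definition}
An \emph{instance} $(P,\Theta)$ consists of a finite set $P\subseteq\Q$ and a finite set $\Theta$ of vectors, called \emph{templates}. Its \emph{width} is the largest number of values outside $P$ in a template. A \emph{copy} of $t\in\Theta$ is a vector $gt$ with $g\in\Gamma_P$. A \emph{zero sum} is a finite linear combination of copies of templates, with positive rational coefficients, that equals $0$. A template is \emph{usable} if a copy of it occurs in some zero sum.
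\end{definition}

\begin{theorem}\label{thm:lp}
The usable templates of an instance of size $N\geq2$ and width $k$ can be computed in time $N^{O((k+1)^2)}$.
\end{theorem}

For tokens with a single value, nonnegative rational solvability was shown to be in polynomial time by Hofman and Lasota \cite{HL18}. Our two sweeps generalise the forward and backward conditions familiar from continuous Petri nets \cite{FH15}. For longer tuples, nonnegative solvability was known to be decidable over unordered data \cite{GHL23}. Over ordered data, solvability was known to be decidable when coefficients may have either sign \cite{GL24,YBK26}. Using extreme amenability to obtain invariant witnesses, as we do below, is an idea that appears in \cite{KKOT15}.

\paragraph{The Algorithm.}
The \emph{orbit test} forgets the values. Let $\Pi(v)$ record, for each $\Gamma_P$-orbit of tokens, the sum of the coefficients of $v$ in that orbit. A template $t$ passes if there are rationals $c_{t'}\ge0$ with $c_t=1$ and $\sum_{t'\in\Theta}c_{t'}\Pi(t')=0$. This is an ordinary linear program.

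The \emph{sweeps} take the order into account. Fix a gap $I$ and some $x\in I$. Let $\partial_xv$ be the part of $v$ formed by the tokens that contain $x$. A \emph{site} is a pair $(t,a)$ of a template and one of its $I$-values. Its \emph{slice} is $\partial_x(gt)$, for some $g\in\Gamma_P$ with $g(a)=x$. As $g$ varies, $\partial_x(gt)$ ranges over exactly one $\Gamma_{P\cup\{x\}}$-orbit, so the choice of $g$ is immaterial.

The \emph{upward sweep} of $I$ maintains a set of \emph{cleared} sites, initially empty. A site $(t,a)$ is \emph{open} if $(t,b)$ is cleared for all $I$-values $b<a$ of $t$. In each round, we form the instance
\[
\bigl(P\cup\{x\},\ \{\text{slices of the open sites}\}\bigr),
\]
compute its usable templates recursively, and clear every open site whose slice is usable. We stop when a round clears nothing new. A template passes if all its sites are cleared. The \emph{downward sweep} is the same with $b>a$. If $I$ has no sites, every template passes and no call is made.

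The algorithm runs the orbit test and both sweeps of every gap, deletes the templates that fail any of them, and repeats until nothing is deleted. It returns the remaining templates.

\begin{example}
Let $P=\emptyset$ and $t=e(1)-e(0)$. Since $\Pi(t)=0$, the orbit test does not exclude $t$. If $t$ is the only template, the upward sweep starts with the single slice $-e(x)$, which is not usable, so $t$ is deleted. If $-t$ is also a template, the slices $-e(x)$ and $e(x)$ cancel, and both templates pass.
\end{example}

In the next two propositions the tests are understood with correct answers to the recursive calls.

\begin{proposition}\label{prop:sound}
A usable template passes all tests.
\end{proposition}

\begin{proof}
Let $\sum_jc_j\,g_jt_j=0$ be a zero sum. Applying $\Pi$ shows that every $t_j$ passes the orbit test.

Suppose that some site $(t_j,a)$ is not cleared at the end of the upward sweep of $I$. Choose $j$ and $a$ so that $y=g_j(a)$ is least. Then every site $(t_i,b)$ with $g_i(b)=y$ is open. Take $g\in\Gamma_P$ with $g(y)=x$, and apply first $g$ and then $\partial_x$ to the zero sum. The copies that do not have the value $y$ vanish, and the others become copies of slices of open sites. So the slice of $(t_j,a)$ is usable and the site would have been cleared, a contradiction. The downward sweep is symmetric.
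\end{proof}

For the converse we need an averaging lemma.

\begin{lemma}\label{lem:average}
If $\Pi(u)=0$, then there are $g_1,\dots,g_m\in\Gamma_P$ and integers $z_1,\dots,z_m$ with $\sum_iz_i=1$ and $\sum_iz_i\,g_iu=0$.
\end{lemma}

\begin{proof}
We claim that for every open interval $J$ and every $d\ge0$ there are $M_0,\dots,M_d$ as follows. Each $M_n$ is a formal integer combination of increasing $n$-tuples from $J$; $M_0$ is the empty tuple; and for $1\le p\le n$, deleting the $p$th coordinate from all tuples turns $M_n$ into $M_{n-1}$.

The case $d=0$ is trivial. To pass from $d$ to $d+1$, pick $x\in J$, and take sequences $L_0,\dots,L_d$ and $R_0,\dots,R_d$ for the parts of $J$ below and above $x$. Writing concatenation as a bilinear product, put
\[
M_n=\sum_{i=0}^{n-1}L_i\,(x)\,R_{n-1-i}\;-\;\sum_{i=1}^{n-1}L_iR_{n-i}\qquad(1\le n\le d+1).
\]
Then $M_1=(x)$, as required. Let $n\ge2$ and $b_i=L_iR_{n-1-i}$. Deleting coordinate $p$ turns the first sum into $\sum_{i=0}^{n-2}L_i\,(x)\,R_{n-2-i}+b_{p-1}$. It turns the second sum into
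\[
\sum_{i=1}^{p-1}b_i+\sum_{i=p-1}^{n-2}b_i=\sum_{i=1}^{n-2}b_i+b_{p-1}.
\]
The difference is $M_{n-1}$, which proves the claim. Deleting all coordinates shows that the coefficients of each $M_n$ sum to $1$.

Now let $n_I$ be the number of $I$-values of $u$, and take a sequence $M^I_0,\dots,M^I_{n_I}$ for each gap $I$. Choosing one tuple of $M^I_{n_I}$ for every $I$ prescribes new positions for the values of $u$. This gives an element $g_i\in\Gamma_P$, and we let $z_i$ be the product of the coefficients of the chosen tuples. Then $\sum_iz_i=1$.

Consider a token $\tau$ of $u$ with $d_I$ distinct values in each gap $I$. By the deletion property, $\sum_iz_i\,g_i\tau$ is obtained by substituting $M^I_{d_I}$ for these values, multilinearly in the gaps. It therefore depends only on the orbit of $\tau$. The coefficients of $u$ in each orbit sum to $0$, so $\sum_iz_i\,g_iu=0$.
\end{proof}

We also use the following theorem of Pestov \cite{Pes98}. Give the automorphism group of $(\Q,<)$ the topology of pointwise convergence, with $\Q$ discrete. Then \emph{every continuous action of this group on a nonempty compact Hausdorff space has a fixed point.} The same holds for $\Gamma_P$. Indeed, $\Gamma_P$ is the direct product of the subgroups $\Gamma^I$ that move only points of one gap $I$. Each $\Gamma^I$ is a copy of the automorphism group of $(\Q,<)$, and its set of fixed points is compact and invariant under the other factors.

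\begin{proposition}\label{prop:complete}
If all templates of an instance pass all tests, then all of them are usable.
\end{proposition}

\begin{proof}
Write $\Gamma$ for $\Gamma_P$. Let $K$ be the cone of nonnegative combinations of copies of templates, let $E=K-K$ be its span, and let $L=K\cap-K$. If $K=L$, then $-t\in K$ for every template $t$, so $t$ is usable. We assume $K\ne L$ and derive a contradiction.

\medskip\noindent\emph{Step 1: an invariant order.}
Consider the convex cones $O$ with $K\subseteq O\subseteq E$ and $O\cap-O=L$. By Zorn's lemma there is a maximal one. It satisfies $O\cup-O=E$, because if neither $u$ nor $-u$ is in $O$, then $O+\Q_{\ge0}u$ is a larger such cone.

The cones of this kind with $O\cup-O=E$ thus form a nonempty subset of $2^E$. This subset is closed, hence compact, since each defining condition involves finitely many vectors. The group $\Gamma$ acts on it continuously, since every vector has an open stabiliser. By Pestov's theorem, some such $O$ is $\Gamma$-invariant.

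Write $u\le v$ for $v-u\in O$. This is a $\Gamma$-invariant total preorder on $E$, compatible with addition and positive scalars. All copies of templates are $\ge0$, and the vectors equivalent to $0$ are those in $L$.

Let $|u|$ be a larger one of $u$ and $-u$. Write $u\preceq v$ if $|u|\le n|v|$ for some $n\in\mathbb N$, and $u\ll v$ if $v\not\preceq u$. Then $\preceq$ is also an invariant total preorder. For nonempty $B\subseteq E$, let
\[
\hull(B)=\{u\in E\mid u\preceq b\text{ for some }b\in B\}.
\]
As $\preceq$ is total, hulls are subspaces, and any two of them are comparable under inclusion.

\medskip\noindent\emph{Step 2: one template and one gap dominate.}
Choose a template $t$ and a gap $I$ for which $H=\hull(\Gamma^It)$ is largest. Then $H$ contains every template and is $\Gamma^I$-invariant. Let $g\in\Gamma^J$ for a gap $J\neq I$. We have $gt\in\hull(\Gamma^Jt)\subseteq H$, so $gft=fgt\in H$ for all $f\in\Gamma^I$. Hence $gH\subseteq H$. It follows that $H$ is $\Gamma$-invariant, and so
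\begin{equation}\label{eq:dominate}
\hull(\Gamma^It)=E.
\end{equation}
In particular $t\notin L$, that is, $t>0$.

For $t',t''\in\Gamma^It$, write $t'\lhd t''$ if every $I$-value of $t'$ is smaller than every $I$-value of $t''$. All such pairs lie in a single $\Gamma^I$-orbit. So one of three cases holds for all pairs $t'\lhd t''$ at once:
\[
\text{(a) } t'\preceq t''\preceq t',\qquad\text{(b) } t''\ll t',\qquad\text{(c) } t'\ll t''.
\]

\medskip\noindent\emph{Step 3: case (a) contradicts the orbit test.}
Any two elements of $\Gamma^It$ have a common $\lhd$-successor. By (a) and \eqref{eq:dominate}, therefore, $u\preceq t$ for all $u\in E$. Hence
\[
F(u)=\sup\{q\in\Q\mid qt\le u\}
\]
defines a monotone $\Q$-linear map $F\colon E\to\mathbb R$ with $F(t)=1$.

We show that $F$ is invariant. Put $\chi(g)=F(gt)$. Applying $g$ and then $F$ to inequalities $qt\le u\le q't$, where $q<F(u)<q'$, yields $F(gu)=\chi(g)F(u)$. So $\chi$ is a homomorphism from $\Gamma$ to the multiplicative group of positive reals, and $\chi(g)=1$ whenever $g$ fixes some copy of $t$.

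Given any $g\in\Gamma$, choose a copy $t'$ of $t$ whose values lie, in every gap, above those of $t$ and $gt$. Some $g'\in\Gamma$ fixes the values of $t'$ and agrees with $g$ on the values of $t$. Then $g'$ fixes $t'$ and $g'^{-1}g$ fixes $t$. Hence $\chi(g)=1$.

Since $t$ passes the orbit test, there is a vector $u\in t+K$ with $\Pi(u)=0$. Monotonicity gives $F(u)\ge1$. But Lemma~\ref{lem:average} and invariance give $F(u)=\sum_iz_iF(g_iu)=F(0)=0$, a contradiction.

\medskip\noindent\emph{Step 4: case (b) contradicts the upward sweep of $I$.}
For $y\in I$, let
\[
H_y=\hull\{u\in E\mid\text{all $I$-values of $u$ exceed }y\}.
\]
These subspaces shrink as $y$ grows, they cover $E$, and $gH_y=H_{g(y)}$ for $g\in\Gamma$.

Let $t_y\in\Gamma^It$ have all its $I$-values below $y$. We claim that $t_y\notin H_y$. Take any $u\in E$ whose $I$-values exceed $y$. By \eqref{eq:dominate}, $u\preceq t''$ for some $t''\in\Gamma^It$. Choose $t'\lhd t''$ with all $I$-values below $y$. By (b), $u\ll t'$. Some $g\in\Gamma^I$ fixes all points from $y$ upwards and maps $t'$ to $t_y$. It fixes $u$, so $u\ll t_y$. This proves the claim.

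For $u\in E$, the set $\{y\in I\mid u\in H_y\}$ is a nonempty initial segment of $I$. If it is all of $I$, put $\lev(u)=\infty$. Otherwise let $\lev(u)$ be its supremum. The segment is invariant under every $g\in\Gamma^I$ that fixes the values of $u$, which gives the first of the following properties. The others are immediate from the properties of $H_y$.
\begin{enumerate}
\item[(i)] $\lev(u)$ is either $\infty$ or an $I$-value of $u$.
\item[(ii)] $\lev(gu)=g(\lev(u))$ for $g\in\Gamma$, where $g(\infty)=\infty$.
\item[(iii)] The level of a linear combination is at least the minimum of the levels of its terms.
\item[(iv)] If $u\preceq v$, then $\lev(u)\ge\lev(v)$.
\end{enumerate}
By the claim and (ii), $\lev(t)\ne\infty$.

We show by induction on the rounds of the sweep that every cleared site $(t',a)$ satisfies $a<\lev(t')$. Assume this at the start of a round. By (i), every open site $(t',a)$ then satisfies $a\le\lev(t')$. Suppose that $(t_1,a_1)$ is cleared in this round. Then there is a zero sum
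\[
\sum_jc_j\,\partial_xv_j=0,
\]
where each $(t_j,a_j)$ is an open site, and $v_j=g_jt_j$ for some $g_j\in\Gamma$ with $g_j(a_j)=x$.

Put $w=\sum_jc_jv_j$. By (ii), every $v_j$ has level at least $x$, and by (iii) so does $w$. Since $\partial_xw=0$, the number $x$ is not a value of $w$, so (i) gives $\lev(w)>x$. All $v_j$ are $\ge0$, so $0\le c_1v_1\le w$. By (iv), $\lev(v_1)>x$, and by (ii), $a_1<\lev(t_1)$. This completes the induction.

The site $(t,\lev(t))$ is therefore never cleared, although $t$ passes the sweep. Case (c) contradicts the downward sweep in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Recursive calls are made on instances of smaller width, and none is made at width $0$. By induction on the width, we may assume that they return correct answers. By Proposition~\ref{prop:sound}, only unusable templates are deleted, and deleting them destroys no zero sum. By Proposition~\ref{prop:complete}, the templates that remain are usable.

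The recursion has depth at most $k\le N$. Each level multiplies the number of templates by at most $k$ and adds one point to $P$. Slices are parts of the original templates up to renaming, and only the order of their values matters. So every instance that arises has size $N^{O(k+1)}$. Each call solves polynomially many linear programs and makes polynomially many direct recursive calls, in the size of its instance. The total time is $N^{O((k+1)^2)}$.
\end{proof}

\section{Complexity Results}

\paragraph{From Specifications to Equations.}
We now count the nodes and edges of an annotated graph. A node may have arbitrarily many neighbours, so we cannot describe it by a single template. We list its neighbours one at a time instead, and use one extra rational as a clock, which guarantees that every such list has a beginning and an end.

\begin{theorem}\label{thm:spec}
Whether a tame specification has a model is decidable in \exptime.
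\end{theorem}

\begin{proof}
Let $(\Sigma,X_0,\Y)$ be tame. We only consider the role names of $\Sigma$ and their inverses.

\medskip\noindent\emph{Guesses.}
A \emph{guess} fixes, for each individual $a$ of $\Sigma$, an annotation $\alpha_a$ such that $a$ is the only individual in $\lambda_{\alpha_a}$. Let $P$ be the set of ranks in these annotations. An annotation $\alpha$ is \emph{admissible} if the following hold.
\begin{itemize}
\item $X_0\in\X_\alpha$.
\item If $a\in\lambda_\alpha$, then $\alpha=\alpha_a$.
\item For each $X\in\X_\alpha$ with a non-modal body, that body is true when concept names and individuals are evaluated in $\lambda_\alpha$, and each variable $Y$ is read as $(X,\alpha)\rhd(Y,\alpha)$.
\end{itemize}
We only consider guesses in which all $\alpha_a$ are admissible.

\medskip\noindent\emph{States.}
A \emph{state} $\kappa$ has a counter in $\{0,\dots,n+1\}$ for each variable with body $\langle n,r\rangle Y$ or $[n,r]Y$. It also has a set of pairs $(r,a)$ of a role and an individual. In the initial state $\kappa_0$, the counters are $0$ and the set is empty. A node with annotation $\alpha$ \emph{reads} an $r$-successor with annotation $\beta$ by updating its state as follows.
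\begin{itemize}
\item For $X\in\X_\alpha$ with body $\langle n,r\rangle Y$, increment the counter of $X$ if $(X,\alpha)\rhd(Y,\beta)$ holds.
\item For $X\in\X_\alpha$ with body $[n,r]Y$, increment the counter of $X$ if $(X,\alpha)\rhd(Y,\beta)$ fails.
\item If $\beta=\alpha_a$, add $(r,a)$ to the set. The update is undefined if $(r,a)$ is already there.
\end{itemize}
A counter that has reached $n+1$ stays there. A state is \emph{final for} $\alpha$ if, for all $X\in\X_\alpha$, the counter of $X$ equals $n+1$ when the body is $\langle n,r\rangle Y$, and is at most $n$ when the body is $[n,r]Y$. After all successors have been read, finality is exactly condition 2 of validity for the variables with modal bodies.

\medskip\noindent\emph{Templates.}
We use tokens $\node(\alpha,\kappa,y)$ and $\edge(p,\alpha,\beta)$. The ranks of the annotations and the clock $y\in\Q$ form the tuple of the token, and the remaining data form its name. Put
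\[
e(p,\alpha,\beta)=\edge(p,\alpha,\beta),\qquad e(p^-,\alpha,\beta)=-\edge(p,\beta,\alpha).
\]
For admissible $\alpha$ and $\beta$, consider the vectors
\begin{align*}
\text{start:}\quad&\node(\alpha,\kappa_0,y),\\
\text{$r$-step:}\quad&\node(\alpha,\kappa',y')-\node(\alpha,\kappa,y)+e(r,\alpha,\beta),\\
\text{end:}\quad&{-\node(\alpha,\kappa,y)}.
\end{align*}
In a step we require that $y<y'$, and that reading an $r$-successor with annotation $\beta$ turns $\kappa$ into $\kappa'$. In an end we require that $\kappa$ is final for $\alpha$. This family is $\Gamma_P$-invariant. Let $\Theta$ contain one vector from each of its orbits.

Call the guess \emph{successful} if, in the instance $(P,\Theta)$, each $Y\in\Y$ belongs to $\X_\alpha$ for some usable start with annotation $\alpha$, and each $\alpha_a$ is the annotation of some usable start. We claim that the specification has a model iff some guess is successful.

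\medskip\noindent\emph{From a model to a successful guess.}
Annotate the model as in the second part of Lemma~\ref{lem:ranks}, and let the guess consist of the annotations of the individuals. All annotations that occur are admissible. For each node $c$, list the pairs $(r,d)$ such that $d$ is an $r$-successor of $c$. Take a start, one step for each pair, and an end, with clocks $0,1,2,\dots$. The updates are defined, because $a$ is the only node annotated $\alpha_a$, and the last state is final by validity.

In the sum of all these vectors, the $\node$ tokens telescope. Each atom $p(c,d)$ contributes $\edge(p,\alpha_c,\alpha_d)$ in the list of $c$ and its negative in the list of $d$. So we have a zero sum, and it contains all the required starts.

\medskip\noindent\emph{From a successful guess to a graph.}
Add up zero sums for the required starts and clear denominators. This gives a finite multiset of starts, steps and ends with sum $0$. For each token, choose a bijection between its positive and its negative occurrences.

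Along the bijections for $\node$ tokens, each start has one successor, each end has one predecessor, and each step has one of each. There is no cycle, since every step increases the clock. So the multiset splits into \emph{chains}, each running from a start to an end with a constant annotation. The bijections for $\edge$ tokens pair the $p$-steps with the $p^-$-steps. We regard each pair as a $p$-edge from the chain of the former to the chain of the latter, and obtain a multigraph on the chains.

To remove parallel edges, number the edges $1,\dots,m$ and put $M=m+1$. Let $\Hh$ have the nodes $(c,i)$, for chains $c$ and $i\in\mathbb Z_M$, each annotated like $c$. If edge $j$ is a $p$-edge from $c$ to $d$, put $p((c,i),(d,i+j))$ into $\Hh$ for all $i$. Distinct edges have distinct shifts. So the $r$-successors of $(c,i)$ correspond bijectively to the $r$-steps of $c$, and have the annotations read in these steps.

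Label each node with the concept names in its annotation. Then condition 2 of validity holds in $\Hh$ for all modal bodies. If $\Sigma$ has no individuals, the assignment is valid by admissibility, and $\Hh$ is a model by Lemma~\ref{lem:ranks}.

\medskip\noindent\emph{Individuals.}
Otherwise, several nodes of $\Hh$ may be annotated $\alpha_a$, and at least one is. Choose one of them and name it $a$. Let $h$ send every node annotated $\alpha_a$ to $a$, and fix all nodes whose annotation contains no individual. Note that $h$ preserves annotations. We define a graph $\G$ on the image of $h$, with the same labels and annotations. By tameness, each role name $p$ falls under one of two cases.
\begin{itemize}
\item \emph{$p$ is not counted.} Put $p(h(c),h(d))$ into $\G$ for every $p(c,d)\in\Hh$. Let $r\in\{p,p^-\}$. A witness $d$ for a body $\langle0,r\rangle Y$ in $\Hh$ yields the witness $h(d)$ in $\G$. A body $[0,r]Y$ imposes a condition on each $r$-edge that depends only on the annotations of its endpoints. It is preserved, because every edge of $\G$ is the image of an edge of $\Hh$.
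\item \emph{$p$ is counted, and only one $r\in\{p,p^-\}$ occurs in $\Sigma$.} For each node $c$ of $\G$, let its $r$-successors be the images under $h$ of its $r$-successors in $\Hh$. The pairs $(r,a)$ in the states ensure that $h$ is injective on the latter. So $c$ sees the same multiset of annotations along $r$ in both graphs.
\end{itemize}
The assignment is thus valid in $\G$. Every annotation of $\Hh$ still occurs, so $\G$ is a model by Lemma~\ref{lem:ranks}. This proves the claim.

\medskip\noindent\emph{Running time.}
Let $n$ be the size of the specification. Success is invariant under order-preserving renaming of the ranks, and a guess contains at most $n^3$ ranks. So $2^{n^{O(1)}}$ guesses suffice. There are $2^{n^{O(1)}}$ states, also with numbers in binary. A template has at most $k=2n^2+2$ values, and its orbit is determined by its names and by the order of its values relative to each other and to $P$. Hence $\Theta$ has size $N=2^{n^{O(1)}}$ and can be listed in exponential time. Theorem~\ref{thm:lp} finds the usable templates in time $N^{O((k+1)^2)}=2^{n^{O(1)}}$.
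\end{proof}

\paragraph{Finite Satisfiability and Implication of Documents.}
We can now prove the positive part of the main theorem, in a slightly more general form.

\begin{theorem}\label{thm:tame}
Under the well-founded semantics, finite implication is \exptime-complete for tame pairs of documents. Finite document satisfiability is \exptime-complete for \dl{ALCIO}, \dl{ALCIQ} and \dl{ALCOQ} SHACL. Both lower bounds hold for \dl{ALC} SHACL.
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop:implication} and Theorem~\ref{thm:spec}.

For the lower bounds, satisfiability of an \dl{ALC} concept $C$ w.r.t.\ an inclusion $\top\sqsubseteq D$ is \exptime-hard and has the finite model property \cite{Sch91}. Take the constraint $s\gets C\land D$ with target $(a,s)$, and for each role name $p$ of $C$ or $D$ the constraint $s_p\gets\forall p.D$ with target $(p,s_p)$. A finite model of the inclusion with an instance $a$ of $C$ satisfies this document. Conversely, in a graph that satisfies the document, the nodes reachable from $a$ along these role names form such a model. Hardness of implication follows because \exptime\ is closed under complement.
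\end{proof}

Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:undec} and~\ref{thm:tame}.

\paragraph{Finite Satisfiability in the $\mu$-calculus.}
Theorem~\ref{thm:spec} allows arbitrary priorities, although SHACL needs only a bounded number of them. We therefore obtain a finite counterpart of the classification in \cite{BLMV08}.

\begin{corollary}
Finite satisfiability is \exptime-complete for the full graded $\mu$-calculus (inverse roles and counting), the full hybrid $\mu$-calculus (inverse roles and nominals), and the hybrid graded $\mu$-calculus (nominals and counting), with numbers in binary.
\end{corollary}

\begin{proof}
A sentence of any of these logics gives a tame system. Let $X_0$ have body $\top$, let $\Y$ contain just the variable of the sentence, and apply Theorem~\ref{thm:spec}. If distinct nominals may denote the same node, try each of the exponentially many ways of identifying them. Hardness follows as in Theorem~\ref{thm:tame}, using the sentence $C\land\nu X.(D\land\bigwedge_p[0,p]X)$.
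\end{proof}

\section{Conclusion and Discussion}

Over finite graphs and under the well-founded semantics, implication of recursive SHACL documents is \exptime-complete with any two of inverse roles, individuals and counting, and undecidable with all three. This closes the complexity gap left in \cite{OOS26} and extends the analysis to cardinality constraints. All our results concern finite graphs; we have not studied implication with counting over infinite ones.

Several questions remain. The proof of Proposition~\ref{prop:complete} is not constructive, so our algorithm detects that a counterexample exists without building one. It would be useful to know how large counterexamples must be, and whether they have succinct descriptions. We have also not treated property paths, or the comparisons between properties that SHACL offers. Finally, Theorem~\ref{thm:lp} runs in polynomial time for each fixed width, and it may be of use for other logics that combine counting with order constraints over finite structures.

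\end{document}
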